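\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}

\begin{document}
\title{Efficiency of proportional allocation and all-pay contests with correlated values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much welfare the proportional allocation (Kelly) mechanism can lose in Bayes--Nash equilibrium when private valuations are correlated. With $n\ge7$ agents and concave valuations, the price of anarchy is exactly $(1+\sqrt n)/2$, whereas it is at most $2$ under independence. This answers a question of Caragiannis and Voudouris. For the all-pay auction, the price of anarchy with correlated values is $\frac43\sqrt n+O(1/\sqrt n)$. No mechanism in which each payment depends only on the payer's own action avoids a loss of order $\sqrt n$, even if the designer knows the prior and selects the equilibrium.
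\end{abstract}

\section{Introduction}
\label{sec:intro}

Many resources are divided according to payments that are never refunded. A network may split bandwidth in proportion to what its users pay, a lottery favors those who buy more tickets, and a research prize goes to the team that invests the most. The participants' values often move together. A user who needs bandwidth urgently may infer that everyone else needs it too. Expecting congestion, she buys little, even on a day when she is the only one in need. How much welfare can be lost in this way?

We address this question in a model with $n$ agents and one divisible resource. Each agent knows her own concave valuation, and the joint distribution of valuations is arbitrary. Under \emph{proportional allocation}, each agent pays her bid and receives a share proportional to it. We measure inefficiency by the \emph{price of anarchy}, the worst-case ratio of optimal to equilibrium expected welfare. This ratio is $4/3$ under complete information \citep{JT04} and at most $2$ with independent valuations \citep{CV16}. The latter authors note that their argument needs independence and ask what happens without it. To our knowledge, it was not known whether the ratio remains bounded.

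We show that it equals $(1+\sqrt n)/2$ for every $n\ge7$. The worst case requires only symmetric agents, linear valuations, and pure, monotone strategies. For the all-pay auction, we show that the ratio lies between $\frac43\sqrt{n-2}$ and $\frac43\sqrt n$ when $n\ge5$. Finally, growth at rate $\sqrt n$ cannot be avoided by changing the allocation rule, as long as each agent's payment is determined by her own action.

The source of the loss is easy to describe. Suppose every agent bids the same fraction of her value, and one agent, the leader, values the resource $1+\sqrt n$ times as much as each of the others. She receives a share of only $1/\sqrt n$, and welfare is a fraction $2/(1+\sqrt n)$ of the optimum. She would bid more if she knew that she was the leader. But leaders are few and followers are many. Under a suitable prior, she assigns probability $1-1/\sqrt n$ to being a follower in a richer market, and her bid is then optimal.

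The harder task is to show that no equilibrium does worse. We adapt the approach that \cite{RW26} develop for prize design under an unknown cost of effort. They face an unknown concave function restricted by one linear constraint, and they reduce the search for the worst such function to truncated linear functions $\min\{x,t\}$. They also bound all equilibria at once, without characterizing them, and match the bound with an explicit equilibrium for which a linear function is least favorable. Here, the unknown function is an agent's valuation, and the linear constraint is her first-order condition. For each truncated linear valuation, we find a multiplier on this condition that depends only on what the agent knows. The resulting inequalities hold for all beliefs and add up to the exact bound.

For a designer, the results indicate that the payment format matters more than the allocation rule. First-price auctions retain a constant fraction of optimal welfare under any correlation, because losers pay nothing. When payments must be sunk, proportional allocation is within a constant factor of the best possible guarantee, and it is safer than giving everything to the highest bidder.

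\paragraph{Related literature}
Proportional allocation was proposed for networks by \cite{Kelly97}. With linear valuations, it is the lottery contest of \cite{Tullock80}. \cite{JT04} obtain the bound $4/3$ by linearizing each valuation at the agent's equilibrium share. That step is unavailable under uncertainty, since the share is random, and the reduction to truncated linear valuations takes its place. For independent valuations, \cite{ST13} prove a bound of $2+\sqrt3$, which \cite{CV16} improve to $2$. \cite{CST16} extend the bound $2$ to subadditive valuations over several resources. They also show that complementarities across resources can make the Bayesian price of anarchy large. We have a single resource, and the loss is due to correlation.

For the single-prize all-pay auction, the price of anarchy is about $1.185$ under complete information \citep{CST18} and at most $2$ with independent values \citep{ST13,RST17,HHT23}. The proof of the second bound lets the highest-value agent deviate to a uniformly distributed bid. We use this deviation at two scales and must charge it to every agent, because no agent knows whether her value is the highest. For the first-price auction, the tight bounds are $1/(1-e^{-2})$ with independent values \citep{JL23} and $e/(e-1)$ with correlated values \citep{Syr14}. Correlation is known to cause polynomial losses when many items are sold in simultaneous auctions \citep{BR11,FFGL13}.

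That a high value can be bad news in an all-pay auction is well understood. \cite{KM97} impose a condition that limits this effect, and \cite{CMV19} show, with binary affiliated signals, that it can make the allocation inefficient. We find how large the resulting loss can be. Taking the worst case over information structures is in the spirit of \cite{BBM17}. Our worst-case prior has the ladder structure of the electronic mail game of \cite{Rub89}, and our use of multipliers follows the primal--dual view of efficiency bounds \citep{NR10}.

\bigskip

Section \ref{sec:model} describes the model, and Section \ref{sec:main} states the results. We analyze proportional allocation with linear valuations in Section \ref{sec:linear} and with concave valuations in Section \ref{sec:concave}. Section \ref{sec:other} treats other allocation rules, and Section \ref{sec:conclusions} concludes. Appendix \ref{app} contains the proofs of the lemmas and propositions.

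\section{The model}
\label{sec:model}

One unit of a resource is divided among $n\ge2$ agents. Agent $i$ privately observes a type, which lies in a standard Borel space. Types are drawn from an arbitrary common prior. The type of agent $i$ measurably determines her valuation $v_i:[0,1]\to\mathbb R_+$, which is continuous, nondecreasing, and concave, with $v_i(0)=0$. The valuation is \emph{linear} if $v_i(x)=a_ix$, and we then call $a_i$ her value.

The agents simultaneously choose bids $b_i\ge0$. Agent $i$ receives a share $x_i$ and obtains utility $v_i(x_i)-b_i$. Let $S=\sum_ib_i$ denote total expenditure. We consider two allocation rules.
\begin{itemize}
\item Under \emph{proportional allocation}, $x_i=b_i/S$ if $S>0$, and $x_i=0$ if $S=0$.
\item In the \emph{all-pay auction}, valuations are linear and the whole unit goes to a highest bidder, with any fixed rule for ties.\footnote{This covers winner-take-all contests with a common, continuous, strictly increasing, and unbounded cost of effort. As in \cite{RW26}, one takes $b_i$ to be the cost that agent $i$ incurs.}
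\end{itemize}

An \emph{equilibrium} is a Bayes--Nash equilibrium, possibly in mixed strategies. When proving upper bounds, we include an agent's private randomization in her type, so that her bid is a function of her type. We write $\E_i$ and $\Pr_i$ for expectation and probability conditional on that type. In equilibrium, the bid of almost every type maximizes her conditional expected utility. Types may contain signals about other agents, so our upper bounds hold for every information structure in which agents know their own valuations. In our lower bounds, agents need to observe only their own values.

Let $(y_1,\ldots,y_n)$ be a measurable selection of shares that maximize $\sum_iv_i(y_i)$ subject to $y_i\ge0$ and $\sum_iy_i=1$. Equilibrium and optimal welfare are
\[
W=\E\Big[\sum\nolimits_iv_i(x_i)\Big],\qquad \OPT=\E\Big[\sum\nolimits_iv_i(y_i)\Big].
\]
As usual, payments are treated as transfers. We assume that $0<\OPT<\infty$. Since a zero bid yields nonnegative utility, every equilibrium satisfies $\E[S]\le W<\infty$.

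\begin{definition}
The \emph{price of anarchy} of an allocation rule is the supremum of $\OPT/W$ over all type spaces, priors, and equilibria with $n$ agents. We denote it by $\PoA_P(n)$ for proportional allocation and by $\PoA_A(n)$ for the all-pay auction.
\end{definition}

\section{Worst-case efficiency: main results}
\label{sec:main}

Our main theorem gives the exact guarantee of proportional allocation.

\begin{theorem}[Proportional allocation with correlated valuations]
\label{thm:prop}
For every $n\ge7$,
\[
\PoA_P(n)=\frac{1+\sqrt n}{2}.
\]
For every $n\ge2$, the ratio $(1+\sqrt n)/2$ is approached by symmetric priors with finitely many linear valuations, in symmetric, pure, strictly increasing equilibria.
\end{theorem}

Adding an agent with a zero valuation preserves any equilibrium, so $\PoA_P$ is nondecreasing. Hence, for $n\le6$, it lies between $(1+\sqrt n)/2$ and $(1+\sqrt7)/2<1.83$. We do not determine its exact value in these five cases.

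\begin{theorem}[All-pay auction with correlated values]
\label{thm:apa}
For every $n\ge5$,
\[
\tfrac43\sqrt{n-2}\le\PoA_A(n)\le\tfrac43\sqrt n.
\]
\end{theorem}

Under complete information, the all-pay auction has the better guarantee: about $1.185$, against $4/3$. The two theorems show that correlation reverses this ranking.

\begin{corollary}[Proportional allocation is more robust]
For every $n\ge7$, $\PoA_P(n)<\PoA_A(n)$. Moreover, $\PoA_A(n)/\PoA_P(n)\to8/3$ as $n\to\infty$.
\end{corollary}

Our last result concerns all rules with sunk payments. In an \emph{all-pay mechanism}, each agent chooses an action from an arbitrary set and pays a nonnegative amount that depends only on her own action. Each agent has an action that is free. The shares are nonnegative, sum to at most one, and may depend on all actions in any way. This class allows for noise, reserves, caps, handicaps, and cheap talk.

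\begin{theorem}[No all-pay mechanism avoids the loss]
\label{thm:any}
For every $n\ge5$, there is a symmetric, affiliated prior with two possible linear valuations such that $\OPT/W\ge\sqrt n/12$ in every equilibrium of every all-pay mechanism.
\end{theorem}

We prove Theorem \ref{thm:prop} in the next two sections. Section \ref{sec:linear} constructs the inefficient equilibrium and states an algebraic inequality that is tight at it. Section \ref{sec:concave} extends the inequality to truncated linear valuations and then, by mixing, bounds each agent's contribution to $\OPT-\frac{1+\sqrt n}{2}W$. These bounds sum to zero. Theorems \ref{thm:apa} and \ref{thm:any} are proved in Section \ref{sec:other}.

\section{Linear valuations}
\label{sec:linear}

This section and the next concern proportional allocation. Define
\[
r=\sqrt n,\qquad \Gamma=\frac{1+r}{2},\qquad h=\frac1r,\qquad \ell=\frac1{r(r+1)}.
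\]
In the worst case, the leader's share will be $h$ and each follower's share will be $\ell$. Using $n-1=(r-1)(r+1)$, we have
\begin{equation}
\label{eq:shares}
h+(n-1)\ell=1,\qquad \Gamma\,[h^2+(n-1)\ell^2]=h,\qquad \Gamma(h-\ell)=\tfrac12.
\end{equation}
Agents will bid a fraction $c$ of their values, where
\begin{equation}
\label{eq:c}
c=h\cdot h(1-h)+(1-h)\cdot\ell(1-\ell)=\frac{(r-1)(2r+3)}{r^2(r+1)^2}.
\end{equation}

\subsection{An inefficient equilibrium}

The derivative of $x_i$ with respect to $b_i$ is $(1-x_i)/S$. Suppose the other agents' total bid is always positive. Utility is then concave in $b_i$, and a bid $b_i>0$ is optimal for value $a_i$ if and only if
\begin{equation}
\label{eq:foc-linear}
a_i\,\E_i\Big[\frac{1-x_i}{S}\Big]=1,\qquad\text{that is,}\qquad b_i=a_i\,\E_i[x_i(1-x_i)].
\end{equation}

Fix $J\ge3$. Draw a state $j\in\{1,\ldots,J\}$ with probability proportional to $(r+1)^{-j}$, and choose a leader uniformly at random. The leader has type $j$, and every other agent has type $j-1$. Let $\beta_j=h(r+1)^j$, and give type $j$ the value $\beta_j/c_j$, where
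\[
c_0=\ell(1-\ell),\qquad c_1=\cdots=c_{J-1}=c,\qquad c_J=h(1-h).
\]

\begin{proposition}
\label{prop:ladder}
For every $n\ge2$, these values are strictly increasing in $j$, and it is an equilibrium for type $j$ to bid $\beta_j$. In this equilibrium, $\OPT/W\to\Gamma$ as $J\to\infty$.
\end{proposition}

\subsection{A pointwise bound}

From here until the end of Section \ref{sec:concave}, assume that $n\ge7$. This implies $r^2\ge r+4$. Define
\begin{equation}
\label{eq:mu}
\mu=\Gamma(h^2-\ell^2)=\frac{r+2}{2r(r+1)},\qquad
\alpha=\frac{\Gamma c}{1-h-\ell}=\frac{(r-1)(2r+3)}{2r(r^2-2)}.
\end{equation}

\begin{lemma}[Inequality for linear valuations]
\label{lem:linear}
For all $w\ge0$ and $x\in[0,1]$,
\begin{equation}
\label{eq:linear}
(w-\mu)^+-\Gamma wx+hx-\Gamma\ell^2\le\alpha(w-x)\Big(\frac{w(1-x)}{c}-1\Big).
\end{equation}
\end{lemma}

Equality holds at $w=x=h$ and at $w=x=\ell$, the two roles in the equilibrium above. To apply the lemma, set $w=ca_i/S$ and $x=x_i$, and multiply by $S$. The right-hand side becomes
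\[
\alpha(ca_i-b_i)\Big(\frac{a_i(1-x_i)}{S}-1\Big).
\]
The multiplier $\alpha(ca_i-b_i)$ is known to the agent. By (\ref{eq:foc-linear}), the last factor has conditional mean zero when her bid is positive. The product therefore has mean zero, whatever her beliefs are.

\section{Concave valuations}
\label{sec:concave}

With a concave valuation, the agent's marginal value depends on her realized share. She does not know it when she bids, so it cannot replace $a_i$ in the multiplier. We instead use the classical representation employed by \cite{RW26}: every valuation can be written as
\begin{equation}
\label{eq:mixture}
v(x)=\int_{(0,1]}\min\{x,t\}\,\nu(dt)
\end{equation}
for a nonnegative measure $\nu$. For $x\in(0,1)$, the one-sided derivatives are $v'_+(x)=\nu((x,1])$ and $v'_-(x)=\nu([x,1])$.

A truncated linear valuation $a\min\{x,t\}$ has only two marginal values, $a$ and $0$. The next lemma provides one multiplier that works for both. For $w\ge0$ and $x,t\in[0,1]$, let
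\begin{align*}
G_t(w,x)&=t(w-\mu)^+-\Gamma w\min\{x,t\}+hx-\Gamma\ell^2,\\
\lambda_t(w,x)&=\min\{\alpha(w-x),\ (\Gamma-1)tw-hx\}.
\end{align*}

\begin{lemma}[Inequality for truncated linear valuations]
\label{lem:truncated}
For all $w\ge0$ and $x,t\in[0,1]$,
\begin{align}
G_t(w,x)&\le\lambda_t(w,x)\Big(\frac{w(1-x)}{c}-1\Big)&&\text{if }x\le t,\label{eq:below}\\
G_t(w,x)&\le-\lambda_t(w,x)&&\text{if }x\ge t.\label{eq:above}
\end{align}
\end{lemma}

Since $\lambda_t$ is homogeneous of degree one, $S\lambda_t(ca/S,b/S)=\lambda_t(ca,b)$, which is again known to the agent. We also need first-order conditions that allow for kinks and zero bids.

\begin{lemma}[First-order conditions]
\label{lem:foc}
Consider a type of agent $i$ with valuation $v$ whose bid $b$ is optimal.
\begin{enumerate}
\item[(i)] If $b>0$, there is $\kappa\in[0,1]$ such that $\int m(t)\,\nu(dt)=1$, where
\[
m(t)=\E_i\Big[\chi_t\,\frac{1-x_i}{S}\Big],\qquad \chi_t=\mathbf 1\{x_i<t\}+\kappa\,\mathbf 1\{x_i=t\}.
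\]
\item[(ii)] If $b=0$ and $v(1)>0$, then $\Pr_i[S>0]=1$ and $v'_+(0)\,\E_i[1/S]\le1$.
\end{enumerate}
\end{lemma}

Part (i) is a single linear constraint on $\nu$. It expresses $v$ as an average, with probability weights $m(t)\nu(dt)$, of the valuations $\min\{x,t\}/m(t)$, each of which satisfies the first-order condition at the same bid. Components with $m(t)=0$ are left over, but they are always saturated and cause no loss. Applying Lemma \ref{lem:truncated} to each component gives the following bound.

\begin{proposition}
\label{prop:agent}
In every equilibrium, for every agent $i$,
\begin{equation}
\label{eq:agent}
c\,\E[v_i(y_i)-\Gamma v_i(x_i)]\le\E\big[S(\Gamma\ell^2+\mu y_i-hx_i)\big].
\end{equation}
\end{proposition}

Theorem \ref{thm:prop} follows by summing (\ref{eq:agent}) over agents. We have $\sum_iy_i=1$, and $\sum_ix_i=1$ whenever $S>0$. Hence,
\[
c\,(\OPT-\Gamma W)\le\E[S]\,(n\Gamma\ell^2+\mu-h)=\E[S]\,\big(\Gamma[h^2+(n-1)\ell^2]-h\big)=0,
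\]
by (\ref{eq:mu}) and (\ref{eq:shares}). Thus $\PoA_P(n)\le\Gamma$ for $n\ge7$. Proposition \ref{prop:ladder} gives the reverse inequality and the second statement of the theorem. \qed

\section{Other allocation rules}
\label{sec:other}

\subsection{The all-pay auction}

Fix an equilibrium of the all-pay auction. Let $M$ be the highest bid, let $U=W-\E[S]\ge0$ be total expected utility, and let $A=\sum_i\E[a_i]$. The first lemma tests the highest bid against a uniform benchmark with truncated linear functions. It comes from the uniform deviation of \cite{ST13}, scaled by $t$.

\begin{lemma}[Uniform deviations]
\label{lem:uniform}
For every $t\in(0,1]$,
\begin{equation}
\label{eq:uniform}
\sum\nolimits_i\E[\min\{M,ta_i\}]\ge\Big(t-\frac{t^2}{2}\Big)A-tU.
\end{equation}
\end{lemma}

The second lemma uses downward deviations. A winner would lower her bid unless the runner-up's bid were often substantial, and that bid is also paid.

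\begin{lemma}[Losing bids are substantial]
\label{lem:highest}
$3\,\E[M]\le2\,\E[S]+U$.
\end{lemma}

Both lemmas are nearly tight when two agents compete away all rents and the others stay out.

\begin{proposition}
\label{prop:apa-lower}
For every $n\ge3$, $\PoA_A(n)\ge\frac43\sqrt{n-2}$, even if agents observe only their own values.
\end{proposition}

To prove Theorem \ref{thm:apa}, it remains to establish the upper bound. Taking $t=1$ in (\ref{eq:uniform}) gives $A/2\le U+n\E[M]$. For general $t$, dividing (\ref{eq:uniform}) by $t$ and rearranging gives
\[
U+\frac{tA}{2}\ge\sum\nolimits_i\E[(a_i-M/t)^+]\ge\OPT-\frac{\E[M]}{t},
\]
where the last step keeps only an agent with the highest value. Set $t=1/\sqrt n$, combine the two inequalities, and apply Lemma \ref{lem:highest}:
\[
\OPT\le\Big(1+\frac1{\sqrt n}\Big)U+2\sqrt n\,\E[M]
\le\Big(1+\frac1{\sqrt n}+\frac{2\sqrt n}{3}\Big)U+\frac{4\sqrt n}{3}\,\E[S].
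\]
For $n\ge5$, we have $1+1/\sqrt n\le2\sqrt n/3$. Therefore, $\OPT\le\frac43\sqrt n\,(U+\E[S])=\frac43\sqrt n\,W$. \qed

\subsection{Arbitrary all-pay mechanisms}

We now prove Theorem \ref{thm:any}. Let $H=\sqrt n/2>1$ and $p=1/\sqrt n$. With probability $p$, the state is a \emph{boom} and every agent has value $H$. Otherwise, the state is \emph{ordinary} and values are independent, each equal to $H$ with probability $1/n$ and to $1$ with the remaining probability. Agents observe only their own values and randomize independently.

The prior $f$ is a multiple of a product measure plus an extra mass at the top profile. It satisfies the affiliation inequality $f(\mathbf a\vee\mathbf a')f(\mathbf a\wedge\mathbf a')\ge f(\mathbf a)f(\mathbf a')$. Indeed, this is an equality for comparable profiles, and for incomparable ones the extra mass can enter only on the left. In either state, some agent has value $H$ with probability at least $1-1/e$, so $\OPT\ge(1-1/e)\sqrt n/2>0.3\sqrt n$.

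Fix any all-pay mechanism and any equilibrium. Let $P_i$ be the expected payment of agent $i$ when her value is $H$, and let $X_i$ be her expected share when her value is $H$ and the state is ordinary. Let $u_i$ be her expected utility when her value is $1$. With value $1$, she knows that the state is ordinary, and in that state her opponents' actions are independent of her value. Imitating her high type would thus give her share $X_i$ at cost $P_i$, so
\[
X_i\le P_i+u_i.
\]
Since $u_i$ is at most her expected share with value $1$, feasibility in the ordinary state gives $(1-1/n)\sum_iu_i\le1$. The payments $P_i$ are also made in a boom. Every agent has a free action, so total expected payments are at most $W$, and hence $p\sum_iP_i\le W$.

In the ordinary state, the expected total share of high-value agents is $\frac1n\sum_iX_i$, and low-value agents contribute at most $1$ to welfare. Consequently,
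\[
W\le pH+1+H\Big(\frac{W}{pn}+\frac1{n-1}\Big)=\frac32+\frac W2+\frac{\sqrt n}{2(n-1)}.
\]
Thus $W\le3+\sqrt n/(n-1)<3.6$ for $n\ge5$, and $\OPT/W\ge\sqrt n/12$. \qed

\section{Conclusions}
\label{sec:conclusions}

The constant efficiency guarantees of proportional allocation and the all-pay auction do not survive correlation. The price of anarchy is exactly $(1+\sqrt n)/2$ for the former when $n\ge7$, and it is $\frac43\sqrt n$, up to a vanishing additive error, for the latter. Under proportional allocation, linear valuations remain least favorable even though agents are uncertain about their shares.

The loss comes from the payment format. An agent can distinguish herself from a lower type only by paying more, and she must then also pay more in states where many agents resemble her. No allocation rule removes this cost. The best constant attainable by an all-pay mechanism is left open: asymptotically, our results place it between $1/12$ and $1/2$.

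\appendix

\section{Proofs}
\label{app}

\begin{proof}[Proof of Proposition \ref{prop:ladder}]
We have $h(1-h)-\ell(1-\ell)=(h-\ell)(1-h-\ell)\ge0$. By (\ref{eq:c}), every $c_j$ therefore lies in $[\ell(1-\ell),h(1-h)]$. It follows that $c_{j+1}/c_j<h/\ell=r+1=\beta_{j+1}/\beta_j$, so values are strictly increasing.

In state $j$, the leader bids $h(r+1)^j$ and each follower bids $\ell(r+1)^j$. By (\ref{eq:shares}), their shares are $h$ and $\ell$. Type $0$ is always a follower, and type $J$ is always the leader. Any other type $j$ is either the leader in state $j$ or a follower in state $j+1$, with odds of $1$ to $(n-1)/(r+1)=r-1$. She is thus the leader with probability $h$. In all cases $\E_i[x_i(1-x_i)]=c_j$, so (\ref{eq:foc-linear}) holds and the bids form an equilibrium.

Write the probability of state $j$ as $(r+1)^{-j}/Z$. Each state $j\in\{2,\ldots,J-1\}$ contributes $h/(cZ)$ to $\OPT$ and
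\[
\frac{h^2+(n-1)\ell^2}{cZ}=\frac{h}{\Gamma cZ}
\]
to $W$. States $1$ and $J$ each contribute at most $h/(c_0Z)$ to either quantity. Hence $\OPT/W\to\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Let $\sigma=h+\ell$ and $K=\alpha/c=\Gamma/(1-\sigma)>0$. By (\ref{eq:mu}),
\[
(w-\mu)^+-\Gamma\ell^2=\max\{w-\Gamma h^2,\,-\Gamma\ell^2\}.
\]
It therefore suffices to show, for $(\theta,s)=(1,h)$ and $(\theta,s)=(0,\ell)$, that
\[
\Delta:=K(w-x)[w(1-x)-c]+\Gamma wx-\theta w-hx+\Gamma s^2\ge0.
\]
Both pairs satisfy
\begin{equation}
\label{eq:tangent}
2\Gamma s-\theta=h,\qquad K[s(1-s)-c]=\theta-\Gamma s.
\end{equation}
The first identity follows from the definitions. For the second, (\ref{eq:shares}) gives $h(1-h)-\ell(1-\ell)=(h-\ell)(1-\sigma)=1/(2K)$. By (\ref{eq:c}), $K[s(1-s)-c]$ then equals $(1-h)/2$ for $s=h$ and $-h/2$ for $s=\ell$. In both cases, this is $(\theta-h)/2=\theta-\Gamma s$.

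Put $d=w-s$ and $q=x-s$. Then $w-x=d-q$ and $w(1-x)=s(1-s)+(1-x)d-sq$. After substitution, (\ref{eq:tangent}) cancels the constant and linear terms of $\Delta$, leaving
\[
\Delta=K(d-q)[(1-x)d-sq]+\Gamma dq.
\]
Since $\Gamma=K(1-\sigma)$, we can write this in two ways:
\begin{align}
\Delta/K&=(1-x)d^2-(\sigma-q)dq+sq^2\label{eq:form1}\\
&=(1-x)d^2-\sigma dq+wq^2.\label{eq:form2}
\end{align}

Suppose $q\ge\sigma$. If $d\ge0$, every term of (\ref{eq:form1}) is nonnegative. If $d<0$, every term of (\ref{eq:form2}) is nonnegative.

Otherwise, $q\in[-s,\sigma]$. Since $s>0$, expression (\ref{eq:form1}) is nonnegative whenever the discriminant
\[
\delta(q)=(\sigma-q)^2-4s(1-s-q)
\]
is nonpositive. As $\delta$ is convex, we need only check the two endpoints. First, $\delta(\sigma)=-4s(1-s-\sigma)\le0$, because
\[
s+\sigma\le2h+\ell=\frac{2r+3}{r^2+r}\le1.
\]
Second, $\delta(-s)=(\sigma+s)^2-4s$. For $s=h$, this is at most $9h^2-4h\le0$, since $r\ge9/4$. For $s=\ell$, it equals
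\[
\ell^2[(r+3)^2-4r(r+1)]=-\ell^2(3r^2-2r-9),
\]
which is negative since $r^2\ge r+4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:truncated}]
We use the inequalities
\begin{equation}
\label{eq:facts}
h\le\alpha,\qquad \alpha\le\Gamma-1,\qquad r^2c\ge1,\qquad (r-1)\mu\ge h.
\end{equation}
By (\ref{eq:c}) and (\ref{eq:mu}), the first is equivalent to $2r^2-4\le2r^2+r-3$. The second is equivalent to $2r+3\le r(r^2-2)$, which holds because $r(r^2-2)\ge r(r+2)$. The last two are each equivalent to $r^2\ge r+4$.

Write $D=w(1-x)/c$, $\lambda'=\alpha(w-x)$, and $\lambda''_t=(\Gamma-1)tw-hx$, so that $\lambda_t=\min\{\lambda',\lambda''_t\}$. If $x\ge t$, then
\[
G_t\le tw-\Gamma wt+hx=-\lambda''_t\le-\lambda_t,
\]
which is (\ref{eq:above}).

Now let $x\le t$. By Lemma \ref{lem:linear},
\begin{equation}
\label{eq:G1}
G_t\le G_1\le\lambda'(D-1).
\end{equation}
If $D\le1$, this implies (\ref{eq:below}), because $\lambda_t\le\lambda'$. If $D>1$, we must also show that
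\begin{equation}
\label{eq:second}
G_t\le\lambda''_t(D-1).
\end{equation}
Both sides of (\ref{eq:second}) are affine in $t$ on $[x,1]$, so it suffices to consider $t=1$ and $t=x$. For $t=1$, (\ref{eq:facts}) gives $\lambda''_1\ge\lambda'$, and (\ref{eq:second}) follows from (\ref{eq:G1}).

For $t=x$, note that $D>1$ implies $x<1$. Let $w_0=c/(1-x)\ge c$, so that $D=w/w_0$ and $w>w_0$. Since $G_x=-\lambda''_x-x\min\{w,\mu\}-\Gamma\ell^2$, we have
\[
\lambda''_x(D-1)-G_x=\Gamma\ell^2+x\,\phi(w),\qquad
\phi(w)=\min\{w,\mu\}+\frac{(\Gamma-1)w^2-hw}{w_0}.
\]
This identity holds for all $w\ge0$. At $w=w_0$, its left-hand side is nonnegative, by (\ref{eq:G1}) with $D=1$. It remains to show that the continuous function $\phi$ is nondecreasing on $[w_0,\infty)$. Its right derivative is
\[
\mathbf 1\{w<\mu\}+\frac{(r-1)w-h}{w_0}.
\]
For $w\ge\mu$, this is nonnegative by the last inequality in (\ref{eq:facts}). For $w_0\le w<\mu$, it is at least $r-h/w_0\ge r-1/(rc)$, which is nonnegative by the third.
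\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:foc}]
Let $B=\sum_{j\ne i}b_j$. For each $B\ge0$, the function $z\mapsto v(z/(z+B))$ is bounded and concave on $(0,\infty)$. Its difference quotients are monotone, so one-sided derivatives can be taken under the expectation.

(i) At $z=b>0$, these derivatives are $v'_\pm(x_i)(1-x_i)/S$, read as zero when $B=0$. Optimality of $b$ gives
\[
\E_i\Big[v'_+(x_i)\frac{1-x_i}{S}\Big]\le1\le\E_i\Big[v'_-(x_i)\frac{1-x_i}{S}\Big]<\infty.
\]
Choose $\kappa$ so that the average of the two expectations, with weights $1-\kappa$ and $\kappa$, equals $1$. For $x_i<1$, we have $(1-\kappa)v'_+(x_i)+\kappa v'_-(x_i)=\int\chi_t\,\nu(dt)$. The claim follows from Tonelli's theorem.

(ii) A zero bid yields zero utility, and $S=B$. If $\Pr_i[B=0]>0$, any positive bid below $v(1)\Pr_i[B=0]$ would be profitable. Hence $B>0$ almost surely. Optimality gives $\E_i[v(z/(z+B))/z]\le1$ for all $z>0$. As $z\downarrow0$, the integrand increases to $v'_+(0)/B$, and monotone convergence applies.
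\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:agent}]
Fix a type with valuation $v$, optimal bid $b$, and $\E_i[S]<\infty$. Almost every type has these properties. Let
\[
R=\E_i\big[S(\Gamma\ell^2+\mu y_i-hx_i)\big].
\]
We show that $c\,\E_i[v(y_i)-\Gamma v(x_i)]\le R$. Taking expectations then gives (\ref{eq:agent}).

For $a\ge0$, $t\in(0,1]$, and $S>0$, set $w=ca/S$. Since $w\min\{y_i,t\}-\mu y_i\le t(w-\mu)^+$, we have
\begin{equation}
\label{eq:pointwise}
ca\big(\min\{y_i,t\}-\Gamma\min\{x_i,t\}\big)-S(\Gamma\ell^2+\mu y_i-hx_i)\le S\,G_t(w,x_i).
\end{equation}

Suppose first that $b=0$. Then $x_i=0$ and $R\ge0$, so the claim holds if $v(1)=0$. If $v(1)>0$, let $a=v'_+(0)$. By Lemma \ref{lem:foc}(ii), $a$ is finite and $\E_i[a/S]\le1$. Using $v(y_i)\le ay_i$, inequality (\ref{eq:pointwise}) with $t=1$, and Lemma \ref{lem:linear}, we obtain
\[
c\,\E_i[v(y_i)]-R\le\alpha ca\,\E_i[a/S-1]\le0.
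\]

Suppose next that $b>0$, and take $m$ and $\chi_t$ from Lemma \ref{lem:foc}(i). Note that $m(t)\le1/b$. We claim that, for every $t\in(0,1]$,
\begin{equation}
\label{eq:component}
c\,\E_i\big[\min\{y_i,t\}-\Gamma\min\{x_i,t\}\big]\le m(t)R.
\end{equation}
If $m(t)=0$, then $x_i\ge t$ almost surely, and the left-hand side is at most $c(1-\Gamma)t\le0$. If $m(t)>0$, let $a=1/m(t)$. Lemma \ref{lem:truncated} and the homogeneity of $\lambda_t$ give
\[
S\,G_t(w,x_i)\le\lambda_t(ca,b)\Big(a\chi_t\frac{1-x_i}{S}-1\Big).
\]
When $x_i=t$, this is the average of (\ref{eq:below}) and (\ref{eq:above}) with weights $\kappa$ and $1-\kappa$. The right-hand side has conditional expectation $\lambda_t(ca,b)(am(t)-1)=0$. Taking conditional expectations in (\ref{eq:pointwise}) and multiplying by $m(t)$ proves (\ref{eq:component}).

Finally, integrate (\ref{eq:component}) with respect to $\nu$. By (\ref{eq:mixture}), the left-hand side becomes $c\,\E_i[v(y_i)-\Gamma v(x_i)]$. By Lemma \ref{lem:foc}(i), the right-hand side becomes $R$.
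\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
Let a type with value $a_i>0$ deviate to a bid drawn uniformly from $[0,ta_i]$. The highest opposing bid is at most the equilibrium highest bid $M$, so she wins with probability at least $1-\E_i[\min\{M,ta_i\}]/(ta_i)$. Her expected payment is $ta_i/2$. Her equilibrium utility is therefore at least
\[
a_i-\frac{\E_i[\min\{M,ta_i\}]}{t}-\frac{ta_i}{2}.
\]
This also holds for $a_i=0$. Take expectations, sum over $i$, and multiply by $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:highest}]
Let $T_i=\max_{j\ne i}b_j$. Fix a type with value $a>0$, optimal bid $b$, winning probability $\pi=\E_i[x_i]$, and utility $u=a\pi-b\ge0$. Deviations to bids just above $z\ge0$ show that $\Pr_i[T_i\le z]\le(u+z)/a$. Hence,
\[
\E_i[x_iT_i]\ge\int_0^b\big(\pi-\Pr\nolimits_i[T_i\le z]\big)\,dz\ge\int_0^b\frac{b-z}{a}\,dz=\frac{b^2}{2a}.
\]
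Since $b\le a$, we have $b^2/a=b\pi-bu/a\ge b\pi-u$. Thus $2\E_i[x_iT_i]\ge b\pi-u$. This also holds for $a=0$, since then $b=u=0$.

Now $\sum_ix_ib_i=M$, while $\sum_ix_iT_i$ is the second-highest bid, which is at most $S-M$. Taking expectations and summing over $i$ gives $2\E[S-M]\ge\E[M]-U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apa-lower}]
Fix $L>1$, and let $\varphi(z)=\min\{1,z^{-3}\}$. Agents $1$ and $2$ have types $(b_1,b_2)\in(0,L]^2$ with joint density proportional to $\varphi(\max\{b_1,b_2\})$. Type $b$ bids $b$ and has value
\[
a(b)=\frac1{\varphi(b)}\int_0^L\varphi(\max\{b,z\})\,dz.
\]
The highest bid $M=\max\{b_1,b_2\}$ has density proportional to $m\varphi(m)$ on $(0,L]$. Given $M$, the lower bid is uniform on $(0,M)$.

Let $N=n-2$. Draw $\xi$ uniformly from $(0,1)$, independently of $(b_1,b_2)$, and for $i\ge3$ let $\xi_i$ be the fractional part of $\xi+i/N$. Each $\xi_i$ is uniform on $(0,1)$, and $\xi_*=\min_{i\ge3}\xi_i$ is uniform on $(0,1/N)$. Agent $i\ge3$ has value $M/\sqrt{\xi_i}$ if $1<M\le L\sqrt{\xi_i}$, and value $0$ otherwise. She observes only her value and bids zero.

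We check that this is an equilibrium. For agent $1$ or $2$ with type $b$, a bid $b'\le L$ yields
\[
\int_0^{b'}\Big(\frac{\varphi(\max\{b,z\})}{\varphi(b)}-1\Big)dz.
\]
This is zero for $b'\le b$ and nonpositive for $b'>b$, and bids above $L$ do worse than $L$. For agent $i\ge3$, the change of variables $\xi_i=(m/a)^2$ shows that the joint density of $M$ and her value, on $1<m<a\le L$, is proportional to $m^{-2}\cdot2m^2/a^3$. Given her value $a$, the highest bid is therefore uniform on $(1,a)$. A bid $b'$ wins with probability at most $b'/a$, so bidding zero is optimal. It is also optimal with value $0$.

All utilities are zero, so $W=\E[S]=\frac32\E[M]$. On the other hand,
\[
\OPT\ge\E\big[\xi_*^{-1/2}M\,\mathbf 1\{1<M\le L\sqrt{\xi_*}\}\big]
=\E[M]\cdot\E\bigg[\xi_*^{-1/2}\,\frac{\big(\ln(L\sqrt{\xi_*})\big)^+}{\frac13+\ln L}\bigg].
\]
As $L\to\infty$, dominated convergence shows that the last expectation tends to $\E[\xi_*^{-1/2}]=2\sqrt N$. Hence $\PoA_A(n)\ge\frac43\sqrt{n-2}$.

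Finally, $a(b)$ is constant on $(0,1]$. On $[1,L]$, it equals $\frac32b-b^3/(2L^2)$, which is strictly increasing. Conditional on all values, the bids that lie in $(0,1]$ are independent and uniform. The same outcome is therefore an equilibrium when agents $1$ and $2$ observe only their values, with the lowest value mixing uniformly on $(0,1]$.
\end{proof}

\end{document}
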